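\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title{Set-homogeneous 3-hypergraphs with no algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable hypergraph is \emph{set-homogeneous} if isomorphic finite induced subhypergraphs always lie in the same orbit of its automorphism group. Assari, Hosseinzadeh and Macpherson found two infinite 3-uniform examples which are not homogeneous, and suggested that up to complementation there may be no others. We prove this for hypergraphs with no algebraicity, assuming nothing about the size of the sets on which homogeneity fails. We also prove their conjecture that, for every $k\geq 3$, an infinite set-homogeneous $k$-uniform hypergraph with stable theory is complete or has no edges.
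\end{abstract}

\section{Introduction}

\subsection{Background}

A countable relational structure is \emph{homogeneous} if each isomorphism $U\to V$ between finite substructures is the restriction of an automorphism. It is \emph{set-homogeneous} if one asks only that some automorphism carry $U$ onto $V$. For finite graphs the two notions coincide \cite{ronse,enomoto}; see \cite{lyz} for a recent refinement. For infinite graphs they differ. Droste, Giraudet, Macpherson and Sauer \cite{dgms} found a set-homogeneous graph $R(3)$, and showed that up to complementation it is the only infinite one for which homogeneity fails on sets of size at most 3. Infinite set-homogeneous digraphs for which it fails on pairs are classified in \cite{gmpr}.

Assari, Hosseinzadeh and Macpherson \cite{ahm} considered $k$-uniform hypergraphs ($k$-\emph{hypergraphs}) with $k\geq 3$. They constructed four infinite examples $M_3,N_3,M_4,M_6$ which are set-homogeneous but not homogeneous, the subscript being $k$. They showed that $M_3$ is the only infinite set-homogeneous 3-hypergraph whose automorphism group is not 2-transitive, and gave partial characterisations of $M_4$ and $M_6$. In \cite[Section 5.2]{ahm} they raise the possibility that this list is complete. As a first step they ask for a proof that $M_3$, $N_3$ and the complement $N_3^c$ are the only 3-hypergraph examples for which homogeneity fails on triples.

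All these results on infinite structures assume that homogeneity fails on very small sets. The main obstacle to a full answer is that it might hold up to some large size and fail only there. For 3-hypergraphs one cannot expect to exclude this by arriving at a short list, since there are continuum many homogeneous examples (see \cite{al}).

\subsection{The main results}

A structure $M$ has \emph{no algebraicity} if, for each finite $T\subset M$, the pointwise stabiliser of $T$ in $\Aut(M)$ has no finite orbit outside $T$. For a homogeneous structure this is the strong amalgamation property of its age. It holds in the four examples of \cite{ahm}, in the generic two-graph, and in the limit of any free amalgamation class.

\begin{thrm}\label{A}
Let $M$ be a countably infinite 3-hypergraph with no algebraicity. Then $M$ is set-homogeneous if and only if it is homogeneous or is isomorphic to $M_3$, $N_3$ or $N_3^c$.
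\end{thrm}

This has the following consequence for classes of finite hypergraphs.

\begin{crl}\label{B}
Let $\mathcal C$ be a class of finite 3-hypergraphs which has arbitrarily large members and is closed under isomorphism and substructure. Suppose that whenever $B,B'\in\mathcal C$ have isomorphic (possibly empty) subhypergraphs $A,A'$, some member of $\mathcal C$ contains copies of $B$ and $B'$ whose intersection is both the copy of $A$ and the copy of $A'$. Then $\mathcal C$ has the amalgamation property, or is the age of $M_3$, $N_3$ or $N_3^c$.
\end{crl}

Our last result confirms the conjecture on stable hypergraphs in \cite[Section 5.2]{ahm}. It needs no assumption on algebraicity.

\begin{thrm}\label{C}
For $k\geq 3$, every infinite set-homogeneous $k$-hypergraph with stable theory is complete or has no edges.
\end{thrm}

Theorem~\ref{A} falls short of the full classification suggested in \cite{ahm} in two ways. It treats only $k=3$. Also, we have not been able to remove the assumption on algebraicity, although we know of no infinite set-homogeneous $k$-hypergraph with $k\geq3$ for which it fails.

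The idea of the proof is to enlarge an isomorphism which does not extend, by repeatedly duplicating vertices, until the only symmetries of its domain are permutations of twins. Two things can go wrong. First, the edges through a vertex and its duplicate might always destroy the isomorphism. For 3-hypergraphs this comes down to a single edge, and would produce an invariant relation on triples, which we exclude. Second, a class of twins might carry a hidden ordering. We show that such an ordering must already be present on complete or edgeless sets, and that this leads to $M_3$ or $N_3$.

Section 2 contains the preliminaries. Sections 3 and 4 treat the cases without and with a hidden ordering, and prove Theorem~\ref{A} and Corollary~\ref{B}. Section 5 contains the proof of Theorem~\ref{C} and some questions.

\subsection{Notation}

Subhypergraphs are always induced, and we write $xyz$ for the triple $\{x,y,z\}$. A set is \emph{complete} if all its triples are edges, and \emph{null} if none is. The 3-hypergraph with four vertices and $j$ edges is denoted $H_j$. So $H_1$ has an \emph{isolated} vertex, and $H_3$ has an \emph{apex} lying in all three edges.

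Until the end of the proof of Theorem~\ref{A}, $M$ is a countably infinite set-homogeneous 3-hypergraph with no algebraicity, and $G=\Aut(M)$. Sets or tuples in the same $G$-orbit are \emph{conjugate}. We write $\bar a\equiv_T\bar b$ if some element of the pointwise stabiliser $G_{(T)}$ maps $\bar a$ to $\bar b$.

\section{Preliminaries}

\subsection{The examples, and some known results}

The hypergraph $M_3$ is defined on the countable homogeneous convexly ordered binary branching $C$-set: a triple $x<y<z$ is an edge when $C(x;y,z)$ holds. It is isomorphic to its complement. The vertices of $N_3$ form a countable dense subset of a circle with no antipodal pairs, and its edges are the triples lying in a half-circle. In both cases a vertex can be moved slightly while a given finite set is fixed, so there is no algebraicity.

A \emph{pattern} of $\pi\in S_n$ is a permutation obtained by restricting $\pi$ to a subset and renumbering the domain and image increasingly. Let $Z_n\leq D_n\leq S_n$ be the natural cyclic and dihedral groups.

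\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] \cite[Section 3]{ahm} The hypergraphs $M_3$ and $N_3$ are set-homogeneous and not homogeneous. An infinite set-homogeneous 3-hypergraph whose automorphism group is not 2-transitive is isomorphic to $M_3$.
\item[(ii)] \cite[Theorem 1.2]{dgms} A set-homogeneous structure is determined up to isomorphism by its age. The ages which arise are the hereditary classes with joint embedding and twisted amalgamation, that is, amalgamation up to an automorphism of the base.
\item[(iii)] (Frankl and F\"uredi \cite{ff}) Let $A$ be a finite 3-hypergraph in which any four vertices carry 0 or 2 edges. Then either $A$ is obtained from a certain 6-vertex hypergraph by replacing each vertex with a set and each edge with all its transversals, or $A$ can be represented by points of a circle, no two antipodal, the edges being the triangles containing the centre.
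\item[(iv)] (Frasnay \cite{frasnay}; Atkinson and Beals \cite{ab}) Let $G_n\leq S_n$ for $n\geq1$, and suppose that every pattern of length $m$ of an element of any $G_n$ lies in $G_m$. If some $G_n\neq S_n$, then one of the following holds.

\emph{Circular type:} $Z_n\leq G_n$ for all $n$, and $G_n\leq D_n$ for large $n$.

\emph{Linear type:} there is $r$ such that, for large $n$, each element of $G_n$ agrees on $\{r+1,\ldots,n-r\}$ with the identity or with the reversal $i\mapsto n+1-i$.
\end{enumerate}
\end{theorem}

\subsection{Twins and indiscernible sequences}

The group $G$ has finitely many orbits on $M^n$ for each $n$, so $M$ is $\omega$-categorical. Consequently, if we impose $G$-invariant conditions on finite tuples from a countable list of vertices, and any finitely many of the conditions can be met in $M$, then all can be met at once. We refer to this as \emph{compactness}.

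Let $T\subset M$ be finite. An infinite linearly ordered set $I\subseteq M\setminus T$ is \emph{indiscernible over $T$} if increasing tuples of the same length are $\equiv_T$-equivalent. In that case let $G_n(I/T)\leq S_n$ be the group induced by $G_{(T)}$ on an increasing $n$-tuple. These groups are closed under taking patterns. If they are all symmetric groups, $I$ is \emph{totally indiscernible} over $T$. Disjoint sequences are \emph{mutually indiscernible} over $T$ if each is indiscernible over $T$ together with any finite subset of the others. Such sequences are obtained in the usual way from Ramsey's theorem and compactness.

Vertices $u,v$ of a hypergraph $Y$ are \emph{twins in $Y$} if $u=v$ or the transposition $(u\,v)$ is an automorphism of $Y$. Equivalently, for all distinct $y,z\in Y\setminus\{u,v\}$, the triple $uyz$ is an edge exactly when $vyz$ is. This is an equivalence relation, and its classes are the \emph{twin classes}. We use two simple observations.
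\begin{itemize}
\item As the edge relation is symmetric, the members of a sequence $I$ indiscernible over $T$ are twins in $T\cup I$.
\item Suppose that $F\subseteq Y$ contains, from each twin class of $Y$, at least three vertices or the whole class. Then the twin classes of $F$ are the traces of those of $Y$. Indeed, a pair $y,z$ distinguishing two vertices of $F$ can be moved into $F$ by permuting twins.
\end{itemize}

The next lemma is a version of the chainability results of Fra\"iss\'e and Pouzet; compare \cite{fraisse,pt}.

\begin{lemma}\label{twins}
Let $X\subset M$ be finite, and let $C\subseteq M\setminus X$ be an infinite set whose members are twins in $X\cup C$. Let $C^+$ be their twin class, and put $X_0=X\setminus C^+$. Then $C^+$ is indiscernible over $X_0$ under some linear order. In particular, for each $n$, all $n$-subsets of $C$ lie in one orbit of $G_{(X_0)}$.
\end{lemma}

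\begin{proof}
Let $F\subset C^+$ be finite with $|F|\geq|X_0|+3$. By Ramsey's theorem there is an ordered set $F'\subset C^+$ of the same size whose increasing tuples of each length are $\equiv_{X_0}$-equivalent. The hypergraphs $X_0\cup F'$ and $X_0\cup F$ are isomorphic, so some $g\in G$ maps the first onto the second. Their unique largest twin classes are $F'$ and $F$. Hence $g$ maps $F'$ onto $F$ and fixes $X_0$ setwise, so $F$ has an ordering with the same property as that of $F'$. This property passes to subsets, so K\"onig's lemma gives the required order on $C^+$.
\end{proof}

We call $M$ \emph{unordered} if every sequence of vertices which is indiscernible over a finite set is totally indiscernible over that set, and \emph{ordered} otherwise. In the ordered case the finite set can be removed.

\begin{lemma}\label{param}
If $M$ is ordered, then some sequence is indiscernible but not totally indiscernible over $\emptyset$.
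\end{lemma}

\begin{proof}
Choose $I$ indiscernible but not totally indiscernible over $T$, with $|T|$ minimal, and suppose $T\neq\emptyset$. Then $I$ is totally indiscernible over $\emptyset$. Also, $I$ is a whole twin class of $T\cup I$. Otherwise, by Lemma~\ref{twins} and minimality, its twin class would be totally indiscernible over the rest of $T$, making $I$ totally indiscernible over $T$.

Label $m^2$ members of $I$ as $c_{ij}$ ($1\leq i,j\leq m$), increasing in the lexicographic order $<_1$. Some $h\in G$ maps each $c_{ij}$ to $c_{ji}$. Put $T'=T^h$, and let $<_2$ be the lexicographic order with the coordinates interchanged. Colour $c_{ij}$ by the set of pairs from $T\cup T'$ with which it forms an edge. For $t\in T\cup T'$, the triples consisting of $t$ and two members of the array are all edges or all non-edges. So vertices of the same colour are twins in the union of $T\cup T'$ and the array.

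The number of colours is bounded independently of $m$. By the bipartite Ramsey theorem and compactness we may therefore suppose that the array $C$ is indexed by $\mathbb N^2$, that it is a twin class of $T\cup T'\cup C$, and that increasing tuples from $(C,<_1)$ over $T$, and from $(C,<_2)$ over $T'$, have the types of increasing tuples from $I$ over $T$.

By Lemma~\ref{twins}, $C$ is indiscernible over $T\cup T'$ under some order $\prec$. On an infinite subset, $\prec$ agrees with $<_1$ or its reverse. So on any $n$-subset of $C$, either $\prec$ or its reverse differs from $<_1$ by an element of $G_n(I/T)$. The same is true for $<_2$. By Theorem~\ref{known}(iv), all but boundedly many of the $<_1$-consecutive pairs of a finite subset of $C$ are then $<_2$-consecutive. But in an $m\times m$ subarray with $m\geq3$, no pair is consecutive in both orders. For large $m$ this is a contradiction.
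\end{proof}

\subsection{Copying a vertex}\label{copy}

Let $c\in M$, let $D:M\setminus\{c\}\to\{0,1\}$, and let $T\subset M\setminus\{c\}$ be finite. A \emph{$D$-copy of $c$ over $T$} is a vertex $c'\neq c$ such that $c'\equiv_T c$ and, for $t\in T$,
$$cc't \mbox{ is an edge}\iff D(t)=1.$$
Let $\mathcal D_c$ be the set of those $D$ for which $c$ has a $D$-copy over every finite $T\subset M\setminus\{c\}$. It is closed in the product topology, and each $g\in G$ carries $\mathcal D_c$ to $\mathcal D_{c^g}$. Since $M$ has no algebraicity, $\mathcal D_c$ is the intersection of a decreasing sequence of non-empty compact sets, so it is non-empty. This is our only use of the assumption on algebraicity.

For distinct $c,y,z$, we say that $c$ \emph{splits} $y,z$ if $D(y)\neq D(z)$ for some $D\in\mathcal D_c$, and that $c$ \emph{separates} $y,z$ if this holds for all $D\in\mathcal D_c$. Both relations are $G$-invariant. Not being split by $c$ is an equivalence relation on $M\setminus\{c\}$. As each $D$ takes only two values, $c$ cannot separate all three pairs from a triple.

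Given disjoint finite sets $A,T$, we can \emph{inflate $A$ over $T$} as follows. Start with $J_c=\{c\}$ for $c\in A$. At each step choose $c\in A$ and $D\in\mathcal D_c$, and add to $J_c$ a $D$-copy of $c$ over $T$ and all the other vertices chosen so far. Choose each $c$ infinitely often. By induction, every transversal of the sets $J_c$ is $\equiv_T$-equivalent to $A$.

\section{The unordered case}

In this section $M$ is unordered. It contains a totally indiscernible sequence, and all 2-sets are conjugate, so $G$ is 2-transitive.

\subsection{Twins survive copying}

\begin{lemma}\label{nosep}
No vertex separates two others.
\end{lemma}

\begin{proof}
Suppose that $c$ separates $a,b$. Passing to the complement if necessary, we may assume that $abc$ is a non-edge. Then $M$ has no infinite null set. Otherwise $a,b,c$ would lie in a totally indiscernible null sequence, and $c$ would separate every pair of its other members.

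Since $G_c$ is transitive on $M\setminus\{c\}$, there are $D,D'\in\mathcal D_c$ with $D(a)=D'(b)=1$. Hence $D(b)=D'(a)=0$. Choose $c_1,c_2,\ldots$ so that $c_n$ is a $D$-copy of $c$ over $\{a,b,c_1,\ldots,c_{n-1}\}$. For $m<n$, the triple $ac_mc_n$ is an edge, while $bc_mc_n$ and $abc_n$ are non-edges. By Ramsey's theorem some infinite set $J$ of the $c_n$ is complete. Then $J\cup\{a\}$ is complete, and $b$ lies in no edge of $J\cup\{a,b\}$. By Lemma~\ref{twins}, $J\cup\{a\}$ is totally indiscernible over $b$. We draw two conclusions.

First, each $c_n\in J$ separates $a,b$. Interchanging $a$ and $c_n$ shows that $a$ separates $c_n,b$. Hence $a$ separates $c,b$.

Second, $b$ separates no pair from $J$, as it would otherwise separate them all. All copies of $H_1$ are conjugate, so the isolated vertex of a copy of $H_1$ never separates two of the other vertices.

Now let $c'$ be a $D'$-copy of $c$ over $\{a,b\}$. The only edge of $\{a,b,c,c'\}$ is $bcc'$, and the isolated vertex $a$ separates $c,b$. This is a contradiction.
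\end{proof}

\subsection{Homogeneity}

\begin{proposition}\label{unordered}
If $M$ is unordered, then it is homogeneous.
\end{proposition}

\begin{proof}
Suppose not, and take an isomorphism between finite subhypergraphs which is not induced by $G$ and has domain as small as possible. After composition with an element of $G$, it fixes all but one vertex. So there are a finite set $A$ and vertices $a,b\notin A$ which are twins in $A\cup\{a,b\}$ and satisfy $a\not\equiv_A b$.

Inflate $A$ over $\{a,b\}$, always choosing $D\in\mathcal D_c$ with $D(a)=D(b)$. This is possible by Lemma~\ref{nosep}. When a copy $c'$ of $c$ is added, $a$ and $b$ remain twins: a pair $c'y$ with $y\neq c$ behaves like $cy$, and the pair $cc'$ does not distinguish $a$ from $b$ by the choice of $D$. By Ramsey's theorem and compactness we may take the resulting sets $J_c$ to be mutually indiscernible over $\{a,b\}$, with $A$ as a transversal.

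Put $Y=\{a\}\cup\bigcup_{c\in A}J_c$, and let $\varphi$ be the isomorphism on $Y$ which takes $a$ to $b$ and fixes all other vertices. Each $J_c$ lies in a twin class of $Y$. So the twin classes of $Y$ are finitely many infinite sets $C_1,\ldots,C_r$, and possibly $\{a\}$. Choose a finite set $F$ with $A\cup\{a\}\subseteq F\subset Y$ such that the sets $F_i=F\cap C_i$ have distinct sizes, all at least 3.

By set-homogeneity, some $g\in G$ maps $\varphi(F)$ onto $F$. The automorphism $\pi:x\mapsto\varphi(x)^g$ of $F$ fixes each twin class setwise, because these have distinct sizes. By Lemma~\ref{twins}, $C_i$ is totally indiscernible over $F\setminus F_i$. Hence every permutation of $F$ which moves only members of $F_i$ is induced by $G$. It follows that $\pi$ is induced by $G$, and therefore so is $\varphi|_F$. This contradicts $a\not\equiv_A b$.
\end{proof}

\section{The ordered case}

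In this section $M$ is ordered and $G$ is 2-transitive. By Lemma~\ref{param}, some sequence is indiscernible but not totally indiscernible over $\emptyset$. It is complete or null, and passing to the complement we may suppose it complete. We shall show that $M\cong N_3$. Note that $M$ has non-edges, as $G$ is not the full symmetric group.

\subsection{Lines}

Call a tuple \emph{admissible} if it is conjugate to an increasing tuple from this sequence, and let $G_n$ be the group induced on an admissible $n$-tuple. By set-homogeneity each complete $n$-set has an admissible ordering, and any two such orderings differ by an element of $G_n$. We say that $M$ has \emph{circular} or \emph{linear type} as in Theorem~\ref{known}(iv). In circular type each large finite complete set has a cyclic order, unique up to reversal, so each of its vertices has two well-defined \emph{neighbours}.

A \emph{line} is a subset of $M$, ordered like $\mathbb Q$, whose increasing tuples are admissible. Every admissible tuple extends to a line. In particular any two vertices lie on a line.

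\begin{lemma}\label{convex}
Let $X,C,X_0$ be as in Lemma~\ref{twins}, and let $s,s'\in X_0$.
\begin{enumerate}
\item[(i)] In linear type, if $C\cup\{s\}$ lies on a line, then $C$ does not have infinitely many members on each side of $s$.
\item[(ii)] In circular type, if $C\cup\{s\}$ and $C\cup\{s'\}$ are complete, then for each sufficiently large finite $F\subset C$ the neighbours of $s$ in $F\cup\{s\}$ are those of $s'$ in $F\cup\{s'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, by Lemma~\ref{twins}, an element of $G_s$ maps a $2n$-set lying to the right of $s$ to one with $n$ members on each side. Then an element of $G_{2n+1}$ maps $1$ to $n+1$, which is impossible for large $n$.

(ii) The positions of $s$ and $s'$ cut a large $2n$-subset of $C$ into at most two arcs. The assertion holds for an $n$-set contained in one arc, so by Lemma~\ref{twins} it holds for all $n$-subsets of $C$.
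\end{proof}

\begin{lemma}\label{online}
Let $I$ be a line, let $c\in I$, and suppose that $D\in\mathcal D_c$ takes the value 0 on some member of $I\setminus\{c\}$. Then $M$ has linear type, and on $I$ the function $D$ is constantly 0 on one side of $c$ and constantly 1 on the other.
\end{lemma}

\begin{proof}
Put $C_e=\{i\in I\setminus\{c\}:D(i)=e\}$ for $e=0,1$, and fix $z\in C_0$. By compactness there is a copy of $I$, which we identify with $I$, and a vertex $c'$ such that the non-edges of $I\cup\{c'\}$ are exactly the triples $cc'i$ with $i\in C_0$. The members of each $C_e$ are twins. If $C_e$ is infinite, no vertex $s\in I\setminus C_e$ is a twin of them: they are distinguished by the pair $cc'$ if $s\neq c$, and by the pair $c'z$ if $s=c$. So Lemma~\ref{convex} applies to $C_e$ and any such vertices.

Suppose that $M$ has linear type. Then no $C_e$ is infinite on both sides of $c$. Hence one side lies in $C_0$ and the other in $C_1$, with finitely many exceptions. By density, an exceptional vertex would have infinitely many members of the other class on each side of it. So there are no exceptions.

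Suppose that $M$ has circular type. If $C_0$ is finite, then $C_1$ and the vertices $c,z$ contradict Lemma~\ref{convex}(ii). So $C_0$ is infinite. Since $Z_n\leq G_n$, for any $u\in I$ and finite $F\subset I\setminus\{u\}$ some element of $G$ maps $c$ to $u$ and a subset of $C_0$ onto $F$. As $\mathcal D_u$ is closed, it has a member $D_u$ which vanishes on $I\setminus\{u\}$.

Take distinct $u,v\in I$, and add a $D_u$-copy $u'$ of $u$ and then a $D_v$-copy $v'$ of $v$. By compactness we obtain a configuration in which the only non-edges meeting $C=I\setminus\{u,v\}$ are the triples $uu'i$ and $vv'i$ for $i\in C$. Now $C,u,v$ contradict Lemma~\ref{convex}(ii).
\end{proof}

\subsection{Eliminating one-sided copies}

Copies of the kind left open by Lemma~\ref{online} exist in $M_3$. We show that they are incompatible with 2-transitivity.

\begin{proposition}\label{constant}
For each $c$, the only member of $\mathcal D_c$ is the constant function 1.
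\end{proposition}

\begin{proof}
Suppose not. By 2-transitivity, for all distinct $c,z$ some $D\in\mathcal D_c$ has $D(z)=0$. Lemma~\ref{online} now gives the following.

\smallskip
\noindent$(*)$ If $(y,c,z)$ is admissible, then neither $y$ nor $z$ splits the other two vertices, and $(D(y),D(z))$ takes both values $(1,0)$ and $(0,1)$ as $D$ ranges over $\mathcal D_c$.

\medskip
\emph{Claim 1.} In each triple exactly one vertex splits the other two. The isolated vertex of a copy of $H_1$ splits no pair of the other vertices.

\emph{Proof of Claim.} For edges, use $(*)$. Now let $(y,c,z)$ be admissible, and let $c'$ be a $D$-copy of $c$ over $\{y,z\}$ with $(D(y),D(z))=(1,0)$. Then $\{y,c,c',z\}$ is a copy of $H_3$ with apex $y$. As $y$ splits neither $c,z$ nor $c',z$, it does not split $c,c'$. Similarly $z$ does not split $c,c'$.

Write $\{c,c'\}=\{e,m\}$, where $e$ is the vertex of the edge $ycc'$ which splits the other two. Then $m$ does not split $y,e$. By $(*)$ for $(y,m,z)$, the pair $(D(e),D(z))$ takes both values $(1,0)$ and $(0,1)$ for $D\in\mathcal D_m$.

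A copy $m'$ of $m$ over $\{e,z\}$ with the first value gives a copy $\{e,m,m',z\}$ of $H_1$. Its isolated vertex $z$ splits neither $e,m$ nor $e,m'$. As all copies of $H_1$ are conjugate, this proves the second assertion. The value $(0,1)$ gives a copy of $H_1$ with isolated vertex $e$, so $e$ does not split $m,z$. Thus $m$ is the only vertex of the non-edge $emz$ which splits the other two. All non-edges are conjugate, so the claim follows.

\medskip
Say that $c$ is \emph{between} $y$ and $z$ if it splits them. Each triple has exactly one middle vertex, and not being split by $c$ is an equivalence relation. These are the axioms for a linear betweenness relation \cite[Part I]{an}. Explicitly, the equivalence relation at a fixed vertex $u$ has at most two classes, since representatives of three classes would form a triple with no middle. Order each class by putting $r$ before $r'$ when $r$ is between $u$ and $r'$, and place one class, reversed, before $u$ and the other after it. This gives a linear order $<$ on $M$ which induces the betweenness relation, and each element of $G$ preserves or reverses $<$.

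\medskip
\emph{Claim 2.} In any 4-set, the vertices whose deletion leaves an edge form an initial or final segment. (Thus $M$ is a signotope in the sense of \cite{fw}.)

\emph{Proof of Claim.} It suffices to check one copy of each of $H_1,H_2,H_3$. We saw above that the isolated vertex of $H_1$ and the apex of $H_3$ split no pair, so they are end vertices. For $H_2$, let $(c,z,z')$ be admissible and copy $c$ with $D(z)=D(z')=0$. The edges are $czz'$ and $c'zz'$, each with middle vertex $z$. So $\{c,c'\}$ is an initial or final segment.

\medskip
\emph{Claim 3.} Each complete 4-set is reversed by an element of $G$.

\emph{Proof of Claim.} Let $(p_1,\ldots,p_5)$ be admissible. Form one 6-set by copying $p_3$ with $D(p_4)=0$, and another by copying $p_3$ with $D(p_2)=0$. By Lemma~\ref{online} they are isomorphic, each having exactly two non-edges. So some $g\in G$ maps the first onto the second. Counting the non-edges through each vertex shows that $g$ interchanges $\{p_1,p_2\}$ and $\{p_4,p_5\}$. Hence it reverses their union. All complete 4-sets are conjugate, so the claim follows.

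\medskip
Take an edge with end vertices $i<x$, and copy its middle vertex with $D(i)=1$ and $D(x)=0$. Call the resulting two vertices $j<l$. Now copy $l$ over $\{i,j,x\}$ with $D(x)=0$. Here $D(i)=1$ by Lemma~\ref{online}, and $D(j)=1$ as $l$ does not split $i,j$. After renaming $l$ and its copy, we have $i<j<k<l<x$, where $\{i,j,k,l\}$ is complete, $ilx$ is an edge, and $jkx$ and $klx$ are non-edges.

Let $g\in G$ reverse $\{i,j,k,l\}$, and put $y=x^g$. Then $y<i$, the triple $yil$ is an edge, and $yjk$ and $yij$ are non-edges. Apply Claim 2 three times. In $\{y,j,k,x\}$ it shows that $yjx$ is a non-edge. In $\{y,i,l,x\}$ it shows that $yix$ is an edge. So in $\{y,i,j,x\}$, deleting $j$ leaves an edge, while deleting $i$ or $x$ does not. This contradicts Claim 2.
\end{proof}

\subsection{Blow-ups}

A \emph{blow-up} of a finite 3-hypergraph $A$ is a family $(J_u:u\in A)$ of mutually indiscernible sequences in $M$ with the following properties. Any triple from their union with at least two vertices in one $J_u$ is an edge. A triple meeting three distinct sequences $J_u,J_v,J_w$ is an edge exactly when $uvw$ is. By Proposition~\ref{constant} and the inflation process of Section~\ref{copy}, every finite $A\subset M$ has a blow-up whose transversals are conjugate to $A$ as tuples.

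Let $K\subseteq A$ be complete (any pair is complete). An \emph{arrangement} of $K$ is an ordering of $K$, together with a direction on each $J_u$ for $u\in K$, such that all increasing tuples of the resulting concatenation are admissible.

Arrangements exist. To see this, order admissibly the union of large finite subsets of the $J_u$. By the pigeonhole principle and the Erd\H os--Szekeres theorem, we can pass to subsets which are still large, do not interleave, and are each ordered monotonically. One of the finitely many resulting orderings and choices of direction appears for arbitrarily large subsets, and by mutual indiscernibility it is an arrangement.

By Theorem~\ref{known}(iv), the arrangement of $K$ is unique up to reversal in linear type, and up to rotation and reversal in circular type. It restricts to an arrangement of each subset of $K$.

Call $A$ \emph{reduced} if any two distinct twins of $A$ lie in a common non-edge. In that case the $J_u$ are the twin classes of their union. A single non-edge is reduced, and so are $H_0,H_1,H_3$.

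\begin{lemma}\label{transport}
Let $(J_u)$ and $(J'_v)$ be blow-ups of reduced hypergraphs $A$ and $A'$, and let $\varphi:A\to A'$ be an isomorphism. Then $\varphi$ is induced on transversals by an element of $G$. Moreover, after some of the sequences $J'_v$ are reversed, $\varphi$ carries every arrangement of a complete subset of $A$ to an arrangement of its image.
\end{lemma}

\begin{proof}
Choose finite sets $F_u\subset J_u$ of distinct large sizes, and sets $F'_u\subset J'_{\varphi(u)}$ with $|F'_u|=|F_u|$. The two unions are isomorphic, so some $g\in G$ maps one onto the other. It preserves twin classes, so maps each $F_u$ onto $F'_u$. By the Erd\H os--Szekeres theorem, $g$ is increasing or decreasing on a large subset of each $F_u$. One choice of these directions appears for arbitrarily large subsets, and mutual indiscernibility gives the result.
\end{proof}

Let $P$ be a graph on $\{1,\ldots,r\}$, and let an admissible tuple be divided into consecutive intervals $B_1,\ldots,B_r$. A further vertex $x$ \emph{realises $P$} on this division if, for distinct $i\in B_a$ and $j\in B_b$, the triple $xij$ is a non-edge exactly when $ab$ is an edge of $P$.

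We say that $P$ \emph{occurs} if it is realised on divisions with all intervals arbitrarily long. It is then realised on every division of every admissible tuple into $r$ intervals. In circular type the intervals may be taken cyclically, since $Z_n\leq G_n$. Blowing up a non-edge shows that the path with two vertices occurs.

We shall combine occurring graphs as follows. Take an admissible tuple made of $t$ long blocks. Take vertices $x,y$ which realise occurring graphs on two divisions into unions of blocks, in different ways. Inflate $\{x,y\}$ over the tuple, and apply Ramsey's theorem and compactness. This gives a blow-up of a hypergraph on $\{1,\ldots,t,x,y\}$ in which $\{1,\ldots,t\}$ is complete and arranged in its natural order. The triples containing just one of $x,y$ are as prescribed, but we have no control over those containing both.

\subsection{Circular type}

\begin{proposition}\label{circular}
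The hypergraph $M$ does not have circular type.
\end{proposition}

\begin{proof}
Suppose it does. Consider a blow-up of some $A$, and fix $t\in A$. For an edge $tuv$, write $u\to v$ if, on going round its arrangement from $J_t$ in the direction in which $J_t$ increases, we meet $J_u$ before $J_v$. This relation has two properties.
\begin{enumerate}
\item[(a)] If $\{t,u,v,w\}$ is a copy of $H_3$ with apex $t$, then $\to$ is a 3-cycle on $\{u,v,w\}$.
\item[(b)] If the edges of $\{t,s,u,v\}$ are exactly $tsu$ and $tsv$, then $s\to u$ if and only if $s\to v$.
\end{enumerate}
For (a), Lemma~\ref{transport} shows that the permutation $(u\,v\,w)$ preserves or reverses $\to$, which is impossible for a transitive tournament. For (b), apply Lemma~\ref{convex}(ii) to $C=J_t\cup J_s$ and one vertex from each of $J_u,J_v$.

Say that $x$ \emph{marks} $p$ in a complete 4-set $Q$ if the non-edges of $Q\cup\{x\}$ are exactly the triples containing both $x$ and $p$.

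\medskip
\emph{Claim.} In a blow-up, let $Q=\{1,2,3,4\}$ be complete and arranged in this cyclic order. Suppose that $x$ marks $1$ and $y$ marks $3$ in $Q$. Then $xy1$ and $xy3$ are edges, and exactly one of $xy2,xy4$ is an edge. Also, the path on four consecutive vertices occurs.

\emph{Proof of Claim.} Suppose that $xy2$ and $xy4$ are both edges or both non-edges. Let $X$ contain one vertex from each of $J_1,J_3,J_x,J_y$, and put $C=J_2\cup J_4$. The members of $C$ are twins in $X\cup C$,\ and no vertex of $X\cap(J_1\cup J_3)$ is a twin of them. This contradicts Lemma~\ref{convex}(ii). So by symmetry we may assume that $xy2$ is an edge and $xy4$ is not.

Take $t=2$. Reversing $J_2$ if necessary, we have $3\to4\to1$ and $3\to1$. By (b), $x$ may replace $1$, or $y$ may replace $3$, in any of these. Thus
$$4\to x,\qquad 3\to x,\qquad y\to4,\qquad y\to1.$$
The set $\{2,4,x,y\}$ is a copy of $H_3$ with apex 2, so $x\to y$ by (a). If $xy1$ were a non-edge, then (b) for $\{2,y,1,x\}$ would give $y\to x$. If $xy3$ were a non-edge, then (b) for $\{2,x,3,y\}$ would give $x\to3$. So both are edges.

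Finally, $\{2,3,4,x\}$ is complete and arranged in this cyclic order. Its pairs which form non-edges with $y$ are $23$, $34$ and $4x$. This proves the claim.

\medskip
The configuration of the claim exists, by combining two occurrences of the path with two vertices. So the path with four vertices occurs. Now combine two occurrences of this path on eight blocks, with $x$ and $y$ realising
\begin{align*}
x:&\quad \{1,2,3\}\ -\ \{4,5\}\ -\ \{6\}\ -\ \{7,8\},\\
y:&\quad \{5,6,7\}\ -\ \{8,1\}\ -\ \{2\}\ -\ \{3,4\}.
\end{align*}
In $\{1,2,3,4\}$ the vertices $x,y$ mark $4,2$ respectively, so $xy2$ is an edge. In $\{5,6,7,8\}$ they mark $6,8$, so $xy6$ is an edge. In $\{1,2,5,6\}$ they mark $5,1$, so exactly one of $xy2,xy6$ is an edge. This is a contradiction.
\end{proof}

\subsection{Linear type}

We may now assume that $M$ has linear type. In a blow-up, the arrangement of a pair $\{u,v\}$ places $J_v$ at one of the two ends of $J_u$; we say that $v$ lies at that \emph{end of $u$}. In an edge, exactly one vertex has the other two at opposite ends, namely the \emph{middle} of its arrangement. By Lemma~\ref{transport}, isomorphisms between reduced hypergraphs preserve the relation `$v$ and $w$ lie at opposite ends of $u$', whichever blow-ups are used.

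\begin{lemma}\label{even}
Any four vertices of $M$ carry 2 or 4 edges.
\end{lemma}

\begin{proof}
The automorphisms of $H_1$ are transitive on its edge, but would have to fix the middle. So $H_1$ does not embed in $M$. In $H_3$, symmetry forces the apex to be the middle of each edge. The other three vertices would then lie at pairwise opposite ends of the apex, which is impossible. So every 4-set carries an even number of edges.

Suppose that $H_0$ embeds in $M$. In its blow-up, some two vertices lie at the same end of a third. By Lemma~\ref{transport} applied to single non-edges, in every blow-up any two vertices of a non-edge lie at the same end of the third. Equivalently:

\smallskip
\noindent$(\dagger)$ if $v,w$ lie at opposite ends of $u$, then $uvw$ is an edge with middle $u$.
\smallskip

Combine two occurrences of the path with two vertices on three blocks, with $x$ realising $\{1\}-\{2,3\}$ and $y$ realising $\{1,2\}-\{3\}$. Let $W$ be the resulting hypergraph on $\{1,2,3,x,y\}$. As $x12$ and $y23$ are non-edges, $1,x$ lie at one end of 2, and $3,y$ lie at the other. So $xy2$ is an edge by $(\dagger)$. By parity $xy1$ and $xy3$ are non-edges. Thus $\{1,x,3,y\}$ is null, and $W$ is reduced.

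By Lemma~\ref{transport}, $G$ induces $S_4$ on a null 4-set $\{a,b,c,d\}$. So there are vertices $p,q$, each extending this set to a copy of $W$ and playing the role of 2, with associated partitions $ab\,|\,cd$ and $ac\,|\,bd$ respectively. Blow up these six vertices. By Lemma~\ref{transport}, the two partitions are those given by the ends of $p$ and of $q$.

Without loss of generality $q$ lies at the same end of $p$ as $a$ and $b$. By $(\dagger)$, both $qpc$ and $qpd$ are edges with middle $p$. Hence $c,p,d$ all lie at the same end of $q$, a contradiction.
\end{proof}

\begin{proposition}\label{N3}
$M\cong N_3$.
\end{proposition}

\begin{proof}
By Theorem~\ref{known}(ii) it suffices to show that the ages agree. As $G$ is 2-transitive and $M$ has both edges and non-edges, no two distinct vertices are twins in $M$. So every finite subset of $M$ lies in a finite set $A$ with arbitrarily many twin classes.

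Apply Theorem~\ref{known}(iii) to the complement of $A$, using Lemma~\ref{even}. If $A$ has more than six twin classes, it is represented by points of a circle, its edges being the triples in a half-circle. Hence $A$ embeds in $N_3$.

For the converse, mark on the circle the points of $A$ and their antipodes. Points of $A$ in a run uninterrupted by antipodes are twins. Choose one point from each maximal run. The chosen points alternate with their own antipodes, so they form a copy of the hypergraph of a regular polygon of odd order. Thus $M$ embeds such polygons of arbitrarily large order. By approximation, each finite subhypergraph of $N_3$ embeds in all sufficiently large ones.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{A}.}
The listed hypergraphs are set-homogeneous by Theorem~\ref{known}(i). Conversely, let $M$ be set-homogeneous with no algebraicity. If $G$ is not 2-transitive, then $M\cong M_3$ by the same result. If $M$ is unordered, then it is homogeneous by Proposition~\ref{unordered}. In the remaining case, $M$ or its complement is isomorphic to $N_3$ by Proposition~\ref{N3}. \hfill$\Box$

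\medskip
\noindent\emph{Proof of Corollary~\ref{B}.}
The hypothesis implies joint embedding and twisted amalgamation. So by Theorem~\ref{known}(ii), $\mathcal C$ is the age of an infinite set-homogeneous hypergraph $M$.

Let $A\subset M$ be finite, and let $B=\acl(A)$ be the union of the finite orbits of its pointwise stabiliser. This is a finite set. By hypothesis, $M$ contains copies $B_1,B_2$ of $B$ which intersect in a copy $A_0$ of $A$. By set-homogeneity each $B_i$ is algebraically closed, and $|\acl(A_0)|=|B|$. Hence $B_1=\acl(A_0)=B_2$, and so $B=A$. Thus $M$ has no algebraicity, and Theorem~\ref{A} applies. \hfill$\Box$

\section{Stable hypergraphs, further questions}

\subsection{The stable case}

We use standard facts about forking, for which see \cite{tz}. Independence is over $\emptyset$ unless stated otherwise.

\medskip
\noindent\emph{Proof of Theorem~\ref{C}.}
Let $M$ be an infinite stable set-homogeneous $k$-hypergraph, with $k\geq3$. Its automorphism group is transitive on 2-sets, so is primitive. Hence all vertices have the same strong type. A Morley sequence in this type is complete or null, and passing to the complement we may suppose it null. By stationarity, every independent set of vertices is null. By set-homogeneity, every null set is independent. This includes all sets of size less than $k$.

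Suppose that there is an edge $X\cup\{a\}$, where $|X|=k-1$. It is not independent, so $a$ forks with $X$. Let $(X_i:i\in\mathbb N)$ be a Morley sequence in the strong type of $X$ over $a$.

If $Y_i$ is a proper subset of $X_i$ for each $i$, then each $Y_i\cup\{a\}$ is independent. As the $X_i$ are independent over $a$, the members of all the $Y_i$ form an independent family. In particular, since $k\geq3$, the $X_i$ are disjoint.

Next, if $y\in X_j$ and $j\neq i$, then $y$ is independent from $a$, and from $X_i$ over $a$. So $X_i\cup\{y\}$ is independent. These two cases cover all $k$-subsets of $\bigcup_iX_i$. Hence this union is null, and therefore independent.

Thus $a$ forks with every member of an independent sequence which is indiscernible over $a$. This contradicts the local character of forking. \hfill$\Box$

\subsection{Further questions}

By Theorem~\ref{A}, a negative answer to the first question below would complete the classification of infinite set-homogeneous 3-hypergraphs which are not homogeneous. We do not know the answer even for homogeneous hypergraphs.

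\begin{problem}
Can an infinite set-homogeneous 3-hypergraph have algebraicity?
\end{problem}

For a $k$-hypergraph, the members of $\mathcal D_c$ become $(k-2)$-hypergraphs. The proofs of Lemma~\ref{param}, Proposition~\ref{unordered} and Lemma~\ref{online} rely on the fact that, for $k=3$, the edges through two given vertices are described by a set of vertices.

\begin{problem}
Let $k\geq4$. Are $M_4$, $M_6$ and their complements the only infinite set-homogeneous $k$-hypergraphs with no algebraicity which are not homogeneous?
\end{problem}

\begin{thebibliography}{99}

\bibitem{an} S.~A. Adeleke and P.~M. Neumann, \emph{Relations related to betweenness: their structure and automorphisms}, Mem. Amer. Math. Soc. 131 (1998), no.~623.

\bibitem{al} R. Akhtar and A.~H. Lachlan, On countable homogeneous 3-hypergraphs, \emph{Arch. Math. Logic} 34 (1995), 331--344.

\bibitem{ahm} A. Assari, N. Hosseinzadeh and D. Macpherson, Set-homogeneous hypergraphs, arXiv:2202.09613.

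\bibitem{ab} M.~D. Atkinson and R. Beals, Permutation involvement and groups, \emph{Q. J. Math.} 52 (2001), 415--421.

\bibitem{dgms} M. Droste, M. Giraudet, H.~D. Macpherson and N. Sauer, Set-homogeneous graphs, \emph{J. Combin. Theory Ser. B} 62 (1994), 63--95.

\bibitem{enomoto} H. Enomoto, Combinatorially homogeneous graphs, \emph{J. Combin. Theory Ser. B} 30 (1981), 215--223.

\bibitem{fw} S. Felsner and H. Weil, Sweeps, arrangements and signotopes, \emph{Discrete Appl. Math.} 109 (2001), 67--94.

\bibitem{fraisse} R. Fra\"iss\'e, \emph{Theory of Relations}, revised edition, North-Holland, 2000.

\bibitem{ff} P. Frankl and Z. F\"uredi, An exact result for 3-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{frasnay} C. Frasnay, Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes, \emph{Ann. Inst. Fourier} 15 (1965), 415--524.

\bibitem{gmpr} R. Gray, D. Macpherson, C.~E. Praeger and G.~F. Royle, Set-homogeneous directed graphs, \emph{J. Combin. Theory Ser. B} 102 (2012), 474--520.

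\bibitem{lyz} C.~H. Li, F.-G. Yin and J.-X. Zhou, The finite $k$-set homogeneous graphs, arXiv:2602.19882.

\bibitem{pt} M. Pouzet and N.~M. Thi\'ery, Some relational structures with polynomial growth and their associated algebras I: Quasi-polynomiality of the profile, arXiv:1402.3090.

\bibitem{ronse} C. Ronse, On homogeneous graphs, \emph{J. London Math. Soc.} (2) 17 (1978), 375--379.

\bibitem{tz} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
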